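\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{bm}

\begin{document}

\title{Magnetic and nematic phases of the $Sp(N)$ antiferromagnet on a strongly anisotropic square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the $Sp(N)$ Heisenberg model, the generalization of the Mott insulator of spin-$\frac32$ fermions, on a square lattice of weakly coupled chains. Kolezhuk and Vekua predicted that the exchange $J'$, which lowers the symmetry from $SU(N)$ to $Sp(N)$, promotes N\'eel order. We show that their one-loop renormalization group equations are incomplete, derive the full ones, and find the opposite effect. For a large number $n_c$ of Schwinger bosons per site, the flow gives asymptotically exact phase boundaries at every ratio of $J'$ to the singlet exchange $J$. The N\'eel phase ends at the interchain coupling $\lambda_c\sim\exp(-2\pi n_cX_A)$, and we prove that $X_A$ decreases strictly from $1/N$ to zero as $J'/J$ grows. Above a threshold in $J'/J$, fluctuations within the chains reverse the sign of the singlet exchange between them. For $N=4$ this produces a four-sublattice magnet and, above a second threshold, a stripe spin nematic. Both thresholds are bounded analytically.
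\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Fermionic atoms with several hyperfine components can form magnets with unusually large symmetry. For spin $\frac32$, contact interactions are always $Sp(4)$ invariant~\cite{WuHuZhang}. The Mott insulator with one atom per site is then a Heisenberg model with a singlet exchange $J$ and a permutation exchange $J'$. On a bipartite lattice it interpolates between the staggered $SU(4)$ antiferromagnet ($J'=0$) and the uniform one ($J=0$).

On the square lattice the staggered point has weak N\'eel order~\cite{Harada}. Much less is known for $J'>0$, where quantum Monte Carlo has a sign problem. Wu~\cite{Wu06} and Qi and Xu~\cite{QiXu} proposed that the order is lost on the way to the uniform point. Diagonalization of a $4\times4$ cluster shows competing N\'eel, dimer and plaquette correlations~\cite{Hung}.

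Kolezhuk and Vekua~\cite{KV} treated the $Sp(N)$ model with $n_c$ Schwinger bosons per site on an anisotropic lattice. They obtained a sigma model with two spin-wave velocities and studied its one-loop renormalization group (RG) flow. Their main conclusion was that increasing $J'$ turns the valence bond solid (VBS) into the N\'eel state. They found no loss of N\'eel order near the uniform point, and left that question open.

In this work we start from the same sigma model, but find a different flow. The fluctuation action of Ref.~\onlinecite{KV} lacks the vertices with one derivative on the slow field and one on the fast field. In the complete one-loop flow, $J'$ always works against order.

We then use this flow in a limit where one loop is sufficient. Let $\lambda$ be the ratio of interchain to intrachain exchange. We take $n_c\to\infty$ and $\lambda\to0$ at fixed even $N\ge4$ and fixed
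\begin{equation}
\label{limit}
\varepsilon=\frac{J'}{J}\ge0,\qquad X=\frac{\ln(1/\lambda)}{2\pi n_c}>0 .
\end{equation}
No expansion in $\varepsilon$ or $1/N$ is made. We find the boundary of the N\'eel phase for all $\varepsilon$ and show that this phase shrinks to nothing as the uniform point is approached. For $N=4$ we find two ordered phases that are absent from the diagram of Ref.~\onlinecite{KV}.

The paper is organized as follows. Section~\ref{sec:eff} introduces the field theory of a chain, and Sect.~\ref{sec:RG} describes its RG flow. In Sect.~\ref{sec:PD} we couple the chains and obtain the phase diagram. Section~\ref{sec:sum} summarizes the results and their limitations. The loop calculation and the proofs are in the Appendices.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\boldmath Low-energy field theory of the $Sp(N)$ chain}
\label{sec:eff}

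The Hamiltonian is~\cite{QiXu,KV}
\begin{equation}
\label{ham}
H=\sum_{\langle ij\rangle}\lambda_{ij}\big(J'K_{ij}^\dag K_{ij}-JQ_{ij}^\dag Q_{ij}\big),\qquad
K_{ij}=b^\dag_{\alpha i}b_{\alpha j},\quad Q_{ij}=\mathcal J_{\alpha\beta}b_{\alpha i}b_{\beta j},
\end{equation}
with $b^\dag_{\alpha i}b_{\alpha i}=n_c$. The symplectic form $\mathcal J$ consists of $N/2$ diagonal blocks $i\sigma^y$. We set $\lambda_{ij}=1$ along the chains and $\lambda_{ij}=\lambda$ between them. Spin-$\frac32$ fermions correspond to $N=4$, $n_c=1$. For them $\lambda$ is the squared ratio of the hopping amplitudes, and the repulsions in the spin-$0$ and spin-$2$ channels obey
\begin{equation}
\label{U}
U_2/U_0=1+2/\varepsilon .
\end{equation}

We label coherent states by a complex unit vector $z$ on one sublattice and by $\tilde z=\mathcal Jz^*$ on the other. The classical bond energy is
\begin{equation}
\label{bond}
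E=\lambda_{ij}n_c^2(-Jp+J'q),\qquad p=|z_i^\dag z_j|^2,\quad q=|z_i^T\mathcal Jz_j|^2 .
\end{equation}
By the N\'eel state we always mean the two-sublattice state with uniform $z$.

At large $n_c$ a single chain has the Euclidean action~\cite{KV}
\begin{equation}
\label{action}
\mathcal A=\int d^2x\sum_{\mu=0,1}\Big\{B_\mu|D_\mu z|^2+(F_\mu-B_\mu)\,|z^T\mathcal J\partial_\mu z|^2\Big\}+\mathcal A_{\rm top}.
\end{equation}
Here $x_0$ is imaginary time, $|D_\mu z|^2=|\partial_\mu z|^2-|z^\dag\partial_\mu z|^2$, and the topological angle is $\theta=\pi n_c$. The bare couplings are
\begin{equation}
\label{bare}
B_0=\frac1{4J},\quad B_1=Jn_c^2,\qquad F_0=\frac1{4(J+J')},\quad F_1=(J+J')n_c^2 .
\end{equation}
The stiffnesses $B_1,F_1$ follow directly from (\ref{bond}). The values of $B_0,F_0$ are then fixed by the harmonic spectrum, which has $N-2$ branches $2Jn_c|\sin k|$ and one branch $2(J+J')n_c|\sin k|$.

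It is useful to view $CP^{N-1}$ as a bundle. Define
\begin{equation}
\Pi=zz^\dag+\tilde z\tilde z^\dag,\qquad M=zz^\dag-\tilde z\tilde z^\dag .
\end{equation}
The rank-two projector $\Pi$ is even under time reversal and is the nematic order parameter. It ranges over the \emph{base}, the quaternionic projective space $HP^{N/2-1}$. For $N=4$ the base is the sphere $S^4$ of the five spin quadrupoles. At fixed $\Pi$, the staggered magnetization $M$ ranges over a sphere $S^2$, the \emph{fiber}. The couplings $B_\mu$ belong to the base and $F_\mu$ to the fiber.

These are the only two invariant quadratic forms on the tangent space. Terms mixing $\partial_0$ and $\partial_1$, other than $\mathcal A_{\rm top}$, are excluded by reflection about a site. The four couplings in (\ref{action}) therefore close under renormalization.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
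\section{Complete one-loop renormalization group analysis}
\label{sec:RG}

We introduce
\begin{equation}
\label{vars}
y=\frac1{2\pi\sqrt{B_0B_1}},\qquad s=\sqrt{\frac{F_0F_1}{B_0B_1}},\qquad r=\sqrt{\frac{F_1/F_0}{B_1/B_0}} .
\end{equation}
The coupling constants of the base and the fiber are $y$ and $y/s$, and $r$ is the ratio of their velocities. The background field calculation of Appendix~\ref{app:loop} gives
\begin{equation}
\label{rg4}
\begin{aligned}
\frac{\dot B_0}{B_0}&=-y\Big[N+2-\frac{4s}{1+r}\Big],&\qquad
\frac{\dot F_0}{F_0}&=-y\Big[\frac2s+(N-2)\frac sr\Big],\\
\frac{\dot B_1}{B_1}&=-y\Big[N+2-\frac{4sr}{1+r}\Big],&
\frac{\dot F_1}{F_1}&=-y\Big[\frac2s+(N-2)sr\Big].
\end{aligned}
\end{equation}
A dot stands for $d/dl$, where $e^l$ is the length scale in lattice units. Analogous flows with several velocities are known for $SU(N)$ flag manifolds~\cite{RDS,Wamer}.

We measure the velocity mismatch by $P=(N-2)(r-1)^2/(2r)$. Since $d\ln P/d\ln r=(r+1)/(r-1)$, Eqs.~(\ref{rg4}) become
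\begin{equation}
\label{rg}
\begin{aligned}
\dot y&=y^2(N+2-2s),\\
\dot s&=y\big[(Ns-2)(1-s)-Ps^2\big],\\
\dot P&=-ysP(P+2N-2).
\end{aligned}
\end{equation}
The bare values (\ref{bare}) give $r=1+\varepsilon$ and
\begin{equation}
\label{init}
y_0=\frac1{\pi n_c},\qquad s_0=1,\qquad P_0=\frac{(N-2)\varepsilon^2}{2(1+\varepsilon)} .
\end{equation}

The equations pass three independent checks.

(a) For $r=1$ the one-loop flow must be the Ricci flow~\cite{Friedan}. Scale the fiber of the Fubini--Study metric by $s$. The Ricci eigenvalues are then $2(N+2-2s)$ on the base and $2[2/s+(N-2)s]$ on the fiber~\cite{Ziller}, which is twice the brackets in (\ref{rg4}). The fixed ratios $s=1$ and $s=2/N$ are the Fubini--Study metric and Ziller's Einstein metric.

(b) For $N=2$ the base is a point, so the flow of $F_\mu$ cannot depend on $B_\mu$. Indeed, $d(s/y)/dl=-2-(N-2+P)s^2$ reduces to the $O(3)$ result $-2$.

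(c) Near $s=r=1$, the traceless part of the perturbation contains no $SU(N)$ singlet. To first order it cannot affect the averaged couplings $\bar B_\mu=(B_\mu^{N-2}F_\mu)^{1/(N-1)}$. Linearizing (\ref{rg4}) indeed gives $d\ln\bar B_\mu/dl=-N/(2\pi\sqrt{\bar B_0\bar B_1})$ for both $\mu$. This tests the dependence on $r$.

The equations of Ref.~\onlinecite{KV}, which use the same $y$, fail these checks. For example, in one spatial dimension with $N=2$ and $r=1$ they give $d(s/y)/dl=s-3$. At the bare point they give $\dot y/y^2=N-\varepsilon^2/[2(1+\varepsilon)]$, and this slower growth of $y$ is what favors order there. Equations (\ref{rg}) give exactly $N$ at the bare point. The velocity mismatch then drives $s$ below unity, so that $\dot y/y^2>N$ at all larger scales. In particular, the ``U-turn'' of $y$ reported for the chain in Ref.~\onlinecite{KV} does not occur.

To describe the global flow we use $t=\ln(y/y_0)$ as the time. It may happen that $s$ reaches zero at a finite time $t_F$; otherwise we put $t_F=\infty$. At $t_F$ the fiber becomes strongly coupled while the base is still weakly coupled. The fiber interacts with the base only through the $SU(2)$ connection of the bundle, whose curvature is quadratic in the base gradients. Once the fiber stiffness is of order unity, its effect on $\dot y$ is of two-loop order. We therefore continue with $s=0$ for $t>t_F$, which is the flow of the sigma model on the base alone.

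The scale $l$ reached at time $t$ is given by
\begin{equation}
\label{X}
y_0l=\mathcal X(t)\equiv\int_0^t\frac{e^{-t'}\,dt'}{N+2-2s(t')} .
\end{equation}
The fiber and the base thus become strongly coupled at $l_F=\pi n_cX_F$ and $l_B=\pi n_cX_B$, where
\begin{equation}
X_F=\mathcal X(t_F),\qquad X_B=\mathcal X(\infty).
\end{equation}
Both numbers depend only on $N$ and $\varepsilon$. Higher loops are of relative order $y/s$, and corrections to (\ref{bare}) are of relative order $1/n_c$. Together they shift $l_F$ and $l_B$ by $O(\ln n_c)$.

In Appendix~\ref{app:flow} we prove the following for every even $N\ge4$.

\emph{(I) There is a unique threshold $\varepsilon_2\in(1,\infty)$. For $\varepsilon<\varepsilon_2$ one has $(s,P)\to(1,0)$, so that $SU(N)$ symmetry and Lorentz invariance emerge. At $\varepsilon=\varepsilon_2$ one has $(s,P)\to(2/N,0)$. For $\varepsilon>\varepsilon_2$ the fiber collapses at finite $t_F$, so that $X_F<X_B$.}

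\emph{(II) $X_B$ and $X_F$ are continuous and strictly decreasing in $\varepsilon$. For small $\varepsilon$,}
\begin{equation}
\label{small}
X_F=X_B=\frac1N\Big[1-\frac{(N-2)\,\varepsilon^2}{2(N-1)(3N-2)}+O(\varepsilon^3)\Big].
\end{equation}
\emph{As $\varepsilon\to\infty$, $X_B\to1/(N+2)$ and $X_F=O(\varepsilon^{-1/3})$.}

Fiber collapse is familiar in the Ricci flow of Hopf fibrations~\cite{BKN}, where it requires a small initial fiber. The spin chain always starts at the stable ratio $s=1$. Here the collapse is caused entirely by the difference of the velocities.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Phase diagram of coupled chains}
\label{sec:PD}

We treat the crossover to two dimensions in the usual way~\cite{AH}. The dimensionless interchain coupling grows as $\lambda e^{2l}$, up to factors of order unity computed below. It becomes important at
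\begin{equation}
l_\lambda=\tfrac12\ln(1/\lambda)=\pi n_cX .
\end{equation}
Up to this scale each chain follows (\ref{rg}). Fields that are weakly coupled at $l_\lambda$ have coupling constants of order $1/n_c$, and their fluctuations at longer distances are infrared convergent. They therefore order in the minimum of the renormalized interchain energy.

Since ${\rm tr}\,\Pi\Pi'=2(p+q)$ and ${\rm tr}\,MM'=2(p-q)$, the energy (\ref{bond}) of adjacent chains is
\begin{equation}
\label{perp0}
E_\perp=-\tfrac14\lambda n_c^2J\big[(1-\varepsilon)\,{\rm tr}\,\Pi\Pi'+(1+\varepsilon)\,{\rm tr}\,MM'\big].
\end{equation}
The fields $\Pi-2/N$ and $M$ belong to different irreducible representations of $Sp(N)$ and acquire different renormalization factors (Appendix~\ref{app:loop}):
\begin{equation}
\label{Z}
\dot Z_\Pi=-NyZ_\Pi,\qquad \dot Z_M=-(N-2+2/s)\,yZ_M .
\end{equation}
Their ratio $R=Z_M/Z_\Pi$ starts at $1$ and obeys
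\begin{equation}
\label{R}
\dot R=-2y\,(1/s-1)\,R .
\end{equation}
Up to a constant, the interchain energy keeps the form $\lambda n_c^2(-J_\perp p+J'_\perp q)$, with
\begin{equation}
\label{Jperp}
J_\perp=\tfrac12JZ_\Pi^2\big[(1+\varepsilon)R^2-(\varepsilon-1)\big],\qquad
J'_\perp=\tfrac12JZ_\Pi^2\big[(1+\varepsilon)R^2+(\varepsilon-1)\big].
\end{equation}

We minimize this energy over $p,q\ge0$, $p+q\le1$, noting that $J_\perp+J'_\perp>0$. For $J_\perp>0$ the minimum is at $p=1$, which is the N\'eel state. For $J_\perp<0$ it is at $p=q=0$, where the projectors $\Pi$ of adjacent chains are orthogonal. The origin of the sign change is visible in (\ref{perp0}). For $\varepsilon>1$ the nematic term opposes N\'eel order. The magnetic term overrules it only until the soft fiber has reduced $M$ sufficiently.

Let $t_A$ be the solution of
\begin{equation}
\label{tA}
R^2(t_A)=\frac{\varepsilon-1}{\varepsilon+1},
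\end{equation}
with $t_A=\infty$ if there is none, and put $X_A=\mathcal X(t_A)$. The N\'eel phase occupies the region $X<X_A$. Its boundary is
\begin{equation}
\label{main}
\ln(1/\lambda_c)=2\pi n_c\,X_A(\varepsilon)+O(\ln n_c).
\end{equation}
Appendix~\ref{app:flow} establishes its shape.

\emph{(III) There is a unique threshold $\varepsilon_1\in(1,\varepsilon_2)$ such that $X_A=X_B$ for $\varepsilon\le\varepsilon_1$ and $X_A<X_F$ for $\varepsilon>\varepsilon_1$. The function $X_A$ is continuous and strictly decreasing on $[0,\infty)$. As $\varepsilon\to\infty$,}
\begin{equation}
\label{large}
X_A\simeq\frac{x^2-1}{(N-2)\,\varepsilon},\qquad (x-1)^2(2x+1)=\tfrac32(N-2),\quad x>1 .
\end{equation}

Thus $\lambda_c$ increases with $J'/J$. In the limit (\ref{limit}), increasing $J'/J$ never drives the VBS into the N\'eel phase. At every $X<1/N$ it destroys the N\'eel phase before the uniform $SU(N)$ point is reached. For $N=4$, Eq.~(\ref{large}) gives $X_A\simeq1.13/\varepsilon$.

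To identify the remaining phases we use the accepted strong-coupling behavior of sigma models, which we do not rederive. The $O(3)$ model is massive at $\theta=0$ and flows to the $SU(2)_1$ critical point at $\theta=\pi$~\cite{Haldane}. The $CP^{N-1}$ model with $N>2$ is massive, and is dimerized at $\theta=\pi$~\cite{Witten}. For $\varepsilon\ge\varepsilon_2$ we likewise take the chain to be gapped beyond $l_B$. This agrees with the gap and dimerization found for $N=4$, $n_c=1$ and $J>0$~\cite{Hung}. For $X>X_B$ the interchain coupling is then negligible compared with the gap. The ground state is a paramagnet, which is a VBS for odd $n_c$.

Now let $N=4$ and $X_A<X<X_B$. The base is weakly coupled at $l_\lambda$, and $J_\perp<0$ forces $\Pi_{j+1}=1-\Pi_j$, where $j$ labels the chains. The quadrupoles therefore order at the wave vector $(0,\pi)$, breaking $Sp(4)$ to $SU(2)\times SU(2)$. The unit vectors $\bm n_j$ of the fibers rotate under one $SU(2)$ factor for even $j$ and under the other for odd $j$. A coupling $\bm n_j\cdot\bm n_{j+1}$ is forbidden, and there are two cases.

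If $X<X_F$, the fibers are still weakly coupled. Their directions are selected by the zero-point energy of the base modes. The Gaussian integral over these modes is reflection positive about each chain, so by the chessboard estimate~\cite{FILS} the energy is lowest for $\bm n_{j+2}=\bm n_j$. The selection energy is $\lambda$ times a power of $n_c$, and it locks the fibers at $l_\lambda+O(\ln n_c)<l_F$. The result is a four-sublattice magnet, in which even and odd chains are antiferromagnets built from complementary Kramers doublets.

If $X>X_F$ and $n_c$ is even, the fibers are gapped before the chains couple. Only the nematic order remains.

If $X>X_F$ and $n_c$ is odd, the fibers are $SU(2)_1$ chains. In them both $\bm n_j$ and the dimerization $\mathcal D_j$ have dimension $\frac12$. At $l_\lambda$ the magnetic term in (\ref{perp0}) has the exponentially small strength $\beta\sim e^{-(l_\lambda-l_F)}$. It is the only term that is odd under a one-site translation of a single chain. Symmetry therefore allows $\mathcal D_j\mathcal D_{j+1}$ at order $\beta$, but $\bm n_j\cdot\bm n_{j+2}$ only at order $\beta^2$. These operators have equal dimensions. Unless the first coefficient vanishes accidentally, the nematic is dimerized and nonmagnetic. Starykh and Balents~\cite{SB} found this mechanism of dimerization in frustrated spin-$\frac12$ chains.

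\begin{table}[tb]
\caption{\label{tab} Phases of the $Sp(4)$ model in the limit (\ref{limit}), in order of decreasing $\lambda$.}
\begin{ruledtabular}
\begin{tabular}{lll}
Region & Phase & Present for\\
\hline
$X<X_A$ & N\'eel & all $\varepsilon$\\
$X_A<X<X_F$ & four-sublattice magnet & $\varepsilon>\varepsilon_1$\\
$X_F<X<X_B$ & stripe nematic (dimerized for odd $n_c$) & $\varepsilon>\varepsilon_2$\\
$X>X_B$ & paramagnet (VBS for odd $n_c$) & all $\varepsilon$
\end{tabular}
\end{ruledtabular}
\end{table}

The phases are collected in Table~\ref{tab}. In Appendix~\ref{app:N4} we prove that for $N=4$
\begin{equation}
\label{bounds}
2.6\le\varepsilon_1\le3,\qquad 8.39\le\varepsilon_2\le8.90 .
\end{equation}
Through (\ref{U}), these thresholds correspond to $U_2/U_0\approx1.7$ and $U_2/U_0\approx1.23$.

Our disagreement with Ref.~\onlinecite{KV} does not come from treating the anisotropy differently. That work rescales one coordinate and uses the continuum flow in $d$ spatial dimensions. To leading order in $d-1$, this adds $(1-d)y$ to $\dot y$ in (\ref{rg}). The substitution
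\[
\bar y=ye^{(d-1)l},\qquad \bar l=\frac{1-e^{-(d-1)l}}{d-1}
\]
restores (\ref{rg}), now on the interval $\bar l<1/(d-1)$. Magnetic order then requires the bare coupling to be below $(d-1)X_F(\varepsilon)$, a bound that decreases to zero by (II). If one extrapolates to $d=2$, as Ref.~\onlinecite{KV} does, the isotropic lattice also loses its N\'eel order at a finite $J'/J$. That extrapolation is not controlled.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary}
\label{sec:sum}

We have derived the complete one-loop flow of the two-velocity $Sp(N)$ sigma model and determined its global behavior. The exchange $J'$ splits the velocities, the splitting softens the fiber, and the soft fiber speeds up the loss of order. For weakly coupled chains at large $n_c$ this gives the N\'eel boundary (\ref{main}) at all $J'/J$. The boundary moves in the direction opposite to that found in Ref.~\onlinecite{KV}, and the N\'eel phase always ends before the uniform $SU(N)$ point.

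Several earlier works anticipate parts of this picture. Kataoka, Hattori and Ichinose~\cite{Kataoka} argued, with support from simulations of a classical lattice model, that an $Sp(N)$ term lowers the critical coupling. Their action has $r=1$ and $s<1$ from the outset, whereas the spin model has $r>1$ and $s=1$. Xu~\cite{Xu} described separate thermal ordering of the base and the fiber in three dimensions. Wu~\cite{Wu06} conjectured a dimerized phase with staggered nematic order. At $J=0$, $\lambda=n_c=1$, Corboz \emph{et al.}~\cite{Corboz} found numerically a dimerized state in which the four flavors split into two pairs. It resembles our nematic for odd $n_c$, but has a different spatial pattern.

We close with the limits of the results. Statements (I)--(III) and the bounds (\ref{bounds}) are proved for the flow equations. Their connection to the Hamiltonian (\ref{ham}) is an RG derivation controlled by $1/n_c$, and is not a mathematical proof of long-range order. The identification of the phases beyond the N\'eel boundary uses the additional inputs stated in Sect.~\ref{sec:PD}. For the atomic value $n_c=1$ the results are a qualitative guide only. We have not treated the region $J'/J\gtrsim n_c$ or the quadratic Zeeman field.

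\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Derivation of the RG equations}
\label{app:loop}

We use the background field method~\cite{Polyakov} with a uniform twist along one direction $\mu$. Write
\begin{equation}
z=e^{x_\mu T}w,\qquad w=(w_0,v,u_1,\dots,u_{N-2}),\qquad w_0=\sqrt{1-|v|^2-|u|^2},
\end{equation}
where $T$ is a constant generator of $Sp(N)$. By invariance of (\ref{action}), the twist replaces $\partial_\mu$ with $\partial_\mu+T$. In these components
\[
w^T\mathcal Jw'=w_0v'-vw_0'+u_1u_2'-u_2u_1'+\cdots .
\]

For $T=0$, the propagators of the base modes $u_k$ and of the fiber mode $v$ are
\[
G_u=\frac1{B_0k_0^2+B_1k_1^2},\qquad G_v=\frac1{F_0k_0^2+F_1k_1^2}.
\]
Let $\int_k$ denote $\int d^2k/(2\pi)^2$ over all $k_0$ and over $\Lambda e^{-dl}<|k_1|<\Lambda$. Then
\begin{equation}
\label{ints}
\begin{gathered}
\int_kG_u=y\,dl,\qquad \int_kG_v=\frac ys\,dl,\qquad B_\mu\int_kk_\mu^2G_u^2=\frac y2\,dl,\\
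F_0\int_kk_0^2G_uG_v=\frac{y\,dl}{1+r},\qquad F_1\int_kk_1^2G_uG_v=\frac{r\,y\,dl}{1+r}.
\end{gathered}
\end{equation}
There is no sum over $\mu$. Below we keep terms up to second order in $u,v$ and drop total derivatives. No linear terms survive, so both backgrounds solve the equations of motion.

\emph{Twist along the fiber.} Take $Tw=a(-v,w_0,0,\dots,0)$ with real $a$. Then
\[
|Tw|^2=a^2(1-|u|^2),\qquad w^\dag Tw\simeq-2ia\,{\rm Im}\,v,
\]
\[
w^T\mathcal J(\partial_\mu+T)w\simeq a(1-|u|^2-|v|^2+v^2)+\partial_\mu v+u^T\mathcal J\partial_\mu u .
\]
The cross term $(Tw)^\dag\partial_\mu w$ has no quadratic part. The twist adds to the Lagrangian
\begin{equation}
\label{LF}
a^2F_\mu-a^2\big[(2F_\mu-B_\mu)|u|^2+4F_\mu({\rm Im}\,v)^2\big]
+2a(F_\mu-B_\mu)\,{\rm Re}\,(u^T\mathcal J\partial_\mu u).
\end{equation}
The last term is a sum over $(N-2)/2$ pairs, each of the form $4a(F_\mu-B_\mu){\rm Re}(u_1\partial_\mu u_2)$. In second order each pair contributes $-4a^2(F_\mu-B_\mu)^2\int_kk_\mu^2G_u^2$. Adding the average of the middle term, we obtain
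\begin{equation}
\label{dF}
\dot F_\mu=-y\Big\{\frac{2F_\mu}s+(N-2)\Big[2F_\mu-B_\mu+\frac{(F_\mu-B_\mu)^2}{B_\mu}\Big]\Big\}
=-y\Big\{\frac{2F_\mu}s+(N-2)\frac{F_\mu^2}{B_\mu}\Big\}.
\end{equation}

\emph{Twist along the base.} Take $Tw=a(-u_1,-u_2,w_0,v,0,\dots,0)$. Now
\[
|Tw|^2=a^2\Big(1-\sum_{k\ge3}|u_k|^2\Big),\qquad w^\dag Tw\simeq-2ia\,{\rm Im}\,u_1,
\]
\[
2\,{\rm Re}\,(Tw)^\dag\partial_\mu w\simeq-4a\,{\rm Re}\,(u_2^*\partial_\mu v),\qquad
w^T\mathcal J(\partial_\mu+T)w\simeq\partial_\mu v-2au_2 .
\]
The second and fourth expressions enter squared, so their linear parts suffice. The added Lagrangian is
\begin{equation}
\label{LB}
a^2B_\mu+a^2\Big[4(F_\mu-B_\mu)|u_2|^2-4B_\mu({\rm Im}\,u_1)^2-B_\mu\sum_{k\ge3}|u_k|^2\Big]
-4aF_\mu\,{\rm Re}\,(u_2^*\partial_\mu v).
\end{equation}
It gives
\begin{equation}
\label{dB}
dB_\mu=\big[4F_\mu-(N+2)B_\mu\big]y\,dl-4F_\mu^2\int_kk_\mu^2G_uG_v .
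\end{equation}
With $F_0/B_0=s/r$ and $F_1/B_1=sr$, Eqs.~(\ref{ints}), (\ref{dF}) and (\ref{dB}) yield (\ref{rg4}). The last terms of (\ref{LF}) and (\ref{LB}) are the vertices mentioned in the Introduction.

Finally, we average the order parameters around the constant background $(1,0,\dots,0)$. Their first diagonal elements are $\Pi_{00}-2/N=1-2/N-|u|^2$ and $M_{00}=1-|u|^2-2|v|^2$. Since $\langle|u|^2\rangle=(N-2)y\,dl$ and $\langle|v|^2\rangle=(y/s)\,dl$, Eqs.~(\ref{Z}) follow.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Global properties of the flow}
\label{app:flow}

Put $f(s)=(Ns-2)(1-s)$, $D(s)=N+2-2s$ and $d\sigma=y\,dl$, so that $dt=D\,d\sigma$. Equations (\ref{rg}) and (\ref{R}) read
\begin{equation}
\label{flowt}
\frac{ds}{dt}=\frac{f(s)-Ps^2}{D},\qquad
\frac{dP}{dt}=-\frac{sP(P+2N-2)}{D},\qquad
\frac{d\ln R}{dt}=-\frac{2(1-s)}{sD}.
\end{equation}
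Solutions stay in $s\le1$, $P\ge0$. The initial value $P_0$ increases strictly with $\varepsilon$.

\emph{Comparison of solutions.} For $s>0$ the first right-hand side in (\ref{flowt}) is strictly decreasing in $P$, and the second is nonincreasing in $s$. Take two solutions with $P_0<\hat P_0$, and set $\delta_1=s-\hat s$, $\delta_2=\hat P-P$. By the mean value theorem,
\begin{equation}
\label{lin}
\delta_1'=c_{11}\delta_1+c_{12}\delta_2,\qquad \delta_2'=c_{21}\delta_1+c_{22}\delta_2,\qquad c_{12}>0,\quad c_{21}\ge0 .
\end{equation}
Initially $\delta_1=0$ and $\delta_2>0$. Both are therefore positive for $t>0$, as long as $\hat s>0$. Thus $s(t)$ is strictly decreasing in $\varepsilon$ wherever it is positive. In particular, $s<1$ for $\varepsilon,t>0$.

\emph{Proof of (I).} Suppose $s$ reaches $2/N$. Since $P>0$, it falls to some $s_1<2/N$. From then on $ds/d\sigma\le f(s_1)<0$, so $s$ reaches zero in finite time. Otherwise $s>2/N$ forever and $P$ decays exponentially. Because $f>0$ on $(2/N,1)$, $s$ then tends to $1$ or to $2/N$.

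The set of $P_0$ with $s\to1$ is open, since $(1,0)$ is linearly stable. It contains all $P_0\le(N-2)^2/8$. Indeed, $f(s)/s^2$ takes this value at $s=4/(N+2)>2/N$, and $P$ decreases, so $s$ cannot cross that level. This range includes $\varepsilon\le1$.

The set of $P_0$ with collapse is open, since $ds/d\sigma=-2$ at $s=0$. To see that it is not empty, put $W=P/s$. Then
\begin{equation}
\label{W}
\frac{d\ln W}{d\sigma}=\frac2s-(N+2)-(N-2)s\ge-2N .
\end{equation}
For $\sigma\le1$ and large $P_0$ it follows that
\[
\frac{ds}{d\sigma}\le-2+(N+2)s-e^{-2N}P_0s^3\le-1-\tfrac12e^{-2N}P_0s^3 .
\]
Integration shows that $s$ vanishes at $\sigma=O(P_0^{-1/3})$, and hence $t_F=O(P_0^{-1/3})$.

By comparison, the two sets are a lower and an upper interval of $P_0$. For the values between them, $s\to2/N$. If there were two such values, $c_{11}$ in (\ref{lin}) would tend to $(N-2)/D(2/N)>0$. The positive difference $\delta_1$ would then grow instead of tending to zero. This proves (I).

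\emph{Proof of (II).} The integrand of (\ref{X}) increases with $s$. Both $s(t)$ and $t_F$ decrease with $\varepsilon$, so $X_B$ and $X_F$ decrease strictly. Continuity follows from continuous dependence on $P_0$ and dominated convergence; note that $t_F\to\infty$ as $\varepsilon\downarrow\varepsilon_2$. The limits at large $\varepsilon$ follow from $t_F=O(P_0^{-1/3})$.

For small $P_0$ put $s=1-\delta$. To first order, $P=P_0e^{-(2N-2)t/N}$ and $N\,d\delta/dt=P-(N-2)\delta$. Therefore
\[
\int_0^\infty e^{-t}\delta\,dt=\frac{NP_0}{(2N-2)(3N-2)} .
\]
Inserting this and $1/D\simeq(1-2\delta/N)/N$ into (\ref{X}) gives (\ref{small}).

\emph{Proof of (III).} The function $(1-s)/(sD)$ is decreasing on $(0,1]$. Hence $R(t)$ decreases strictly in both $t$ and $\varepsilon$ when they are positive, while the right-hand side of (\ref{tA}) increases with $\varepsilon$. The set where $t_A<\infty$ is thus an open interval $(\varepsilon_1,\infty)$. On it $t_A$ is continuous and decreasing, and it diverges as $\varepsilon\downarrow\varepsilon_1$.

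For $\varepsilon<\varepsilon_2$ the quantity $1-s$ decays exponentially, so $R(\infty)>0$. Since $\varepsilon_2>1$, this gives $\varepsilon_1>1$. At $\varepsilon=\varepsilon_2$ one has $R\to0$, which gives $\varepsilon_1<\varepsilon_2$. For $\varepsilon>\varepsilon_2$ the function $s$ vanishes linearly at $t_F$, so $R(t_F)=0$ and $t_A<t_F$. Monotonicity and continuity of $X_A$ now follow as in (II).

For large $\varepsilon$, put $x=1/s$ and consider $\sigma=O(1/P_0)$. By (\ref{W}), $W\simeq P_0$ in this range. Hence $dx/d\sigma\simeq P_0/x$ and $x^2\simeq1+2P_0\sigma$. It follows that
\[
-\ln R^2=4\int(x-1)\,d\sigma\simeq\frac{2(x-1)^2(2x+1)}{3P_0}.
\]
Equation (\ref{tA}) sets this equal to $2/\varepsilon$ at leading order. With $P_0\simeq(N-2)\varepsilon/2$ and $X_A\simeq\sigma$ we obtain (\ref{large}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\boldmath Bounds on the thresholds for $N=4$}
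\label{app:N4}

Put $\xi=2-1/s$ and $W=P/s$, and let a prime denote $s^{-1}d/d\sigma$. Then
\begin{equation}
\label{N4}
\xi'=2\xi(1-\xi)(2-\xi)-W,\qquad W'=-W(6+2\xi-2\xi^2),\qquad (\ln R)'=-2(1-\xi)(2-\xi).
\end{equation}
The flow starts at $\xi=1$, $W=P_0=\varepsilon^2/(1+\varepsilon)$. The $SU(4)$ fixed point is $(\xi,W)=(1,0)$. Collapse occurs exactly when $\xi$ reaches zero.

\emph{The threshold $\varepsilon_2$.} Direct substitution gives
\begin{align*}
(W-10\xi+2\xi^2)'&=4\xi^2(1-\xi)(2-\xi)\ge0&&\text{on the curve } W=10\xi-2\xi^2,\\
(W-10\xi+\tfrac52\xi^2)'&=-\tfrac52\xi^3(5-2\xi)\le0&&\text{on the curve } W=10\xi-\tfrac52\xi^2,
\end{align*}
for $0\le\xi\le1$. A trajectory with $P_0>8$ stays above the first curve and cannot approach $(1,0)$. A trajectory with $P_0<15/2$ stays below the second curve and cannot reach $\xi=0$, because $W>0$. The threshold therefore lies in $15/2\le P_0\le8$, which gives the second bound in (\ref{bounds}).

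\emph{The threshold $\varepsilon_1$.} Let $P_0<6$, so that the flow ends at $(1,0)$. Equations (\ref{N4}) give $[\ln(\xi R)]'=-W/\xi$. Since $\xi=1$ at both ends,
\[
-\ln R(\infty)=\int_0^{P_0}\frac{dW}{\xi(6+2\xi-2\xi^2)} .
\]
The denominator lies between $6\xi$ and $6$. Moreover $(6\xi-W)'\ge0$, so $6\xi\ge6-P_0+W$. Hence
\begin{equation}
1-P_0/6\le R(\infty)\le e^{-P_0/6}.
\end{equation}
At $\varepsilon=2.6$ the lower bound gives $R^2(\infty)>0.47>4/9$, so (\ref{tA}) has no solution. At $\varepsilon=3$ the upper bound gives $R^2(\infty)\le e^{-3/4}<1/2$, so it has one. This is the first bound in (\ref{bounds}).

\end{document}
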